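\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\PUR}{\textup{PUR}}

\title{The phase transition in random Horn satisfiability:\\
a short proof and a corrected limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ consist of $c\cdot 2^n$ independent, uniformly random nonempty
Horn clauses on $n$ variables. A theorem of Istrate states that $2^n$ is a
threshold for satisfiability, and that $\Phi$ is satisfiable with limiting
probability $1-\prod_{k\ge0}(1-e^{-2^kc})$. The first assertion is true, but
the second is false for every $c>0$. We prove the first, and show that the
correct limit is $\sum_{k\ge0}a_k\lambda^ke^{-2^k\lambda}/k!$. Here $a_k$
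counts the acyclic digraphs on $k$ labelled vertices, and $\lambda=c$ or
$\lambda=2c$ according as tautological clauses are allowed or not. The proof
is a single first-moment count and takes about a page.
\end{abstract}

\section{Introduction}

The study of \emph{threshold phenomena} goes back to the work of Erd\H{o}s
and R\'enyi on random graphs \cite{ER}. For random formulas, the probability
of satisfiability falls from $1$ to $0$ as clauses are added. The threshold
is called \emph{sharp} or \emph{coarse} according as the width of this fall
is negligible or not, compared with its location. It is sharp for 2-SAT
\cite{CR,Goe} and, by Friedgut's theorem \cite{Fri}, for $k$-SAT.

Horn satisfiability with unrestricted clause length was studied by Istrate
\cite{Ist99}. His main theorem places a coarse threshold at $2^n$ clauses and
expresses the limiting probability through an infinite product. The argument
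follows the positive unit resolution algorithm \PUR\ step by step. It uses a
uniformity lemma for the residual formula, two auxiliary algorithms, a
coupling of Markov chains and concentration estimates. A sequel \cite{Ist00}
restates the product formula and describes the case of bounded clause length
by a queuing chain. Moore, Istrate, Demopoulos and Vardi \cite{MIDV} analyze
\PUR\ by differential equations in a different model, with linearly many
clauses. We know of no other proof of the theorem of \cite{Ist99}, and of no
earlier correction.

In this paper we replace the analysis of the algorithm by a direct count of
the possible \emph{least models} of the formula. The count shows that
\emph{the product formula is false, so the theorem cannot be proved as
printed}. We prove its threshold assertion unchanged, and we determine the
exact limit for every value of the constant. We then prove separately that
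the two limits never agree, and locate the faulty step in \cite{Ist99}.

Several ingredients are borrowed. The description of least models by forward
chaining is classical \cite{vEK,DG}. The number of Horn clauses falsified by
an assignment of given weight is used in \cite[Section 14]{Ist00} for a
mean-field approximation. Our count is in the spirit of the count of tree
components in \cite{ER}, with acyclic digraphs in place of trees. All that we
need of these is proved below.

\section{Results}

We identify the variables with $[n]=\{1,\dots,n\}$. A \emph{Horn clause}
$B\to h$ has a \emph{body} $B\subseteq[n]$ and a \emph{head}
$h\in[n]\cup\{\bot\}$. It stands for $h\vee\bigvee_{x\in B}\overline{x}$,
where $\bot$ means ``false''. The empty clause $\emptyset\to\bot$ is always
excluded. A clause is a \emph{tautology} if $h\in B$, and is \emph{proper}
otherwise.

There are $(n+2)2^{n-1}-1$ proper clauses, and $(n+1)2^n-1$ clauses in all.
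The total used in \cite{Ist99} is $(n+2)2^n-1$, which is asymptotic to the
second number. So that nothing depends on this discrepancy, we use a model
covering all three values.

\begin{definition}
For each $n$ fix a list of $N=N(n)$ clauses in which every proper clause
occurs exactly once and any other entries are tautologies. Assume that
$n2^n/N\to\kappa\in(0,\infty)$. A random formula $\Phi\in\Omega(n,m)$ is the
conjunction of a sequence of $m$ independent, uniformly chosen entries of
the list. Let $s(n,m)$ be the probability that $\Phi$ is satisfiable.
\end{definition}

Thus $\kappa=1$ if all clauses are allowed, or if $N$ has the value used in
\cite{Ist99}, and $\kappa=2$ if only proper clauses are allowed. Note that
$s(n,m)$ is nonincreasing in $m$.

\begin{definition}
A function $\theta(n)$ is a \emph{threshold function} if $s(n,m)\to1$
whenever $m=o(\theta)$ and $s(n,m)\to0$ whenever $m=\omega(\theta)$. It is
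\emph{coarse} if, for some $\epsilon\in(0,1/2)$, the numbers
$\mu_1=\min\{m:s(n,m)\le1-\epsilon\}$ and $\mu_2=\min\{m:s(n,m)\le\epsilon\}$
satisfy $\liminf_n(\mu_2-\mu_1)/\theta>0$.
\end{definition}

Let $a_k$ be the number of acyclic digraphs on $k$ labelled vertices, so that
$a_0,a_1,a_2,\ldots=1,1,3,25,543,\ldots$ \cite{Rob}. For $\lambda>0$ put
\[
\ell_k(\lambda)=a_k\frac{\lambda^k}{k!}e^{-2^k\lambda},\qquad
L(\lambda)=\sum_{k\ge0}\ell_k(\lambda)
=e^{-\lambda}+\lambda e^{-2\lambda}+\tfrac32\lambda^2e^{-4\lambda}+\cdots .
\]
The corrected form of \cite[Theorem 2.1]{Ist99} reads as follows.

\begin{theorem}\label{main}
Random Horn satisfiability has the coarse threshold function $\theta(n)=2^n$.
If $c>0$ is a constant and $m\sim c\cdot2^n$, then
\begin{equation}\label{limit}
\lim_{n\to\infty}s(n,m)=L(\kappa c).
\end{equation}
\end{theorem}

The algorithm \PUR\ repeatedly picks a positive unit clause $x$. It rejects
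if the clause $\overline{x}$ is present, and otherwise sets $x$ to true and
simplifies the formula. It accepts when no positive unit clause is left. Our
count also gives its behavior on satisfiable inputs, replacing
\cite[Theorem 2.2]{Ist99}.

\begin{theorem}\label{sat}
Let $c>0$ and $m\sim c\cdot2^n$, and let $X_n$ be the number of variables
that \PUR\ sets on $\Phi\in\Omega(n,m)$. For every $k\ge0$,
\[
\lim_{n\to\infty}\Pr[X_n=k\mid\Phi\text{ is satisfiable}]
=\ell_k(\kappa c)/L(\kappa c).
\]
\end{theorem}

The value claimed in \cite{Ist99} for the limit (\ref{limit}) is
$1-F(e^{-c})$, where $F(x)=\prod_{k\ge0}(1-x^{2^k})$. It is always too small
when $\kappa=1$ and always too large when $\kappa=2$.

\begin{theorem}\label{compare}
For every $c>0$,
\[
L(2c)<1-F(e^{-c})<L(c).
\]
Moreover, no constant $\kappa>0$ gives $L(\kappa c)=1-F(e^{-c})$ for all
$c>0$.
\end{theorem}

At $c=1$ the three quantities are about $0.174$, $0.464$ and $0.532$.

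\section{Notation and useful results}

We identify an assignment with its set $T\subseteq[n]$ of true variables.
It falsifies $B\to h$ exactly when $B\subseteq T$ and $h\notin T$. A
\emph{model} of a formula is an assignment that falsifies none of its
clauses. A \emph{least model} is a model contained in every model. We write
$(m)_k=m(m-1)\cdots(m-k+1)$.

Let $|T|=k$. The clauses falsified by $T$ are all proper, and their number is
\[
v_k=(n-k+1)2^k-1 .
\]
Adding the proper clauses with body and head in $T$, we find that the number
of proper clauses with body contained in $T$ is
\[
u_k=v_k+k2^{k-1}.
\]
For fixed $k$, both numbers are asymptotic to $2^kn$. Since
$(n-k+1)(k+1)\ge n+1$ and $2^k\ge k+1$, we also have
\begin{equation}\label{vk}
v_k\ge\frac{2^kn}{k+1}\qquad(0\le k\le n).
\end{equation}

\section{The Derivation Lemma}

\begin{definition}
A \emph{derivation} of $T\subseteq[n]$ is a set of clauses
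$\{B_x\to x: x\in T\}$, one for each $x\in T$, such that in some linear order
of $T$ every body $B_x$ consists of elements of $T$ that precede $x$.
\end{definition}

Drawing an arc from each element of $B_x$ to $x$ identifies the derivations
of $T$ with the acyclic digraphs on $T$. So a $k$-element set has exactly
$a_k$ derivations. Choosing first an order and then the bodies gives
$a_k\le k!\,2^{k(k-1)/2}$. The clauses of a derivation of $T$ are proper and
are satisfied by $T$.

\begin{lemma}[The Derivation Lemma]\label{derivation}
Every satisfiable Horn formula $\Phi$ has a least model. A set $T$ is the
least model of $\Phi$ if and only if $T$ is a model and $\Phi$ contains a
derivation of $T$.
\end{lemma}

\begin{proof}
If $\Phi$ contains a derivation of $T$, then every model contains $T$, by
induction along the order. This proves the ``if'' part.

Now let $\Phi$ be satisfiable. Start from the empty derivation and add
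clauses of $\Phi$ one at a time, for as long as this can be done while
keeping a derivation. Let $T$ be the set finally derived, and suppose that it
falsifies a clause $B\to h$ of $\Phi$. If $h$ is a variable, this clause
could have been added. If $h=\bot$, then every superset of $T$ falsifies the
clause, so $\Phi$ has no model. Both are impossible. Hence $T$ is a model,
and so it is the least one.
\end{proof}

\section{The proof outline}

We sum, over $k$, the probability $P_k$ that $\Phi\in\Omega(n,m)$ has a least
model of size $k$. By Lemma~\ref{derivation}, such a model is certified by
the presence of $k$ clauses and the absence of $v_k$ others. This gives a
union bound for $P_k$. If we forbid $u_k$ clauses in the rest of the formula,
instead of $v_k$, the events in the union become disjoint. This gives a lower
bound, and the two bounds match because $u_k\sim v_k$.

\section{The key lemma}

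\begin{lemma}\label{key}
Let $0\le k\le n\le m$ and $W_k=\binom nk a_k(m)_k/N^k$. Then
\[
W_k\Bigl(1-\frac{u_k}{N}\Bigr)^{m-k}\le P_k\le
W_k\Bigl(1-\frac{v_k}{N}\Bigr)^{m-k}.
\]
\end{lemma}

\begin{proof}
A \emph{placement} $\pi$ consists of a $k$-element set $T$, a derivation of
$T$, and distinct positions in $\{1,\dots,m\}$ for the $k$ clauses of the
derivation. There are $\binom nk a_k(m)_k$ placements. Let $A_\pi$ be the
event that $\Phi$ has these clauses in these positions, and that no other
position holds a clause falsified by $T$. Let $A'_\pi\subseteq A_\pi$ be the
event that, in addition, no other position holds a proper clause with body
contained in $T$. By independence,
\[
\Pr[A_\pi]=N^{-k}(1-v_k/N)^{m-k},\qquad
\Pr[A'_\pi]=N^{-k}(1-u_k/N)^{m-k}.
\]
By Lemma~\ref{derivation}, $P_k=\Pr[\bigcup_\pi A_\pi]$, and the upper bound
follows.

On $A'_\pi$ the formula determines $\pi$: the set $T$ is its least model, and
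the placed clauses are exactly its proper clauses with body contained in $T$.
So the events $A'_\pi$ are disjoint, and the lower bound follows.
\end{proof}

\section{Putting it all together}

We now prove Theorem~\ref{main}.

\paragraph{The limit.}
Let $m\sim c\cdot2^n$ and $\lambda=\kappa c$, so that $mn/N\to\lambda$. For
fixed $k$ we have $W_k\to a_k\lambda^k/k!$, and both powers in
Lemma~\ref{key} tend to $e^{-2^k\lambda}$. Hence
\begin{equation}\label{pk}
P_k\to\ell_k(\lambda).
\end{equation}
For large $n$ we have $mn/N\le2\lambda$ and $(m-n)n/N\ge\lambda/2$. Then
Lemma~\ref{key}, the bound on $a_k$ and (\ref{vk}) give, for all $k\le n$ at
once,
\[
P_k\le(2\lambda)^k\,2^{k(k-1)/2}\exp\Bigl(-\frac{\lambda2^{k-1}}{k+1}\Bigr).
\]
The right side does not depend on $n$ and is summable in $k$, while $P_k=0$
for $k>n$. By dominated convergence, the series $L(\lambda)$ converges and
$s(n,m)=\sum_kP_k\to L(\lambda)$. This is (\ref{limit}).

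\paragraph{The threshold.}
The assignment $\emptyset$ falsifies only $n$ clauses. So
$s(n,m)\ge1-mn/N$, which tends to $1$ if $m=o(2^n)$.

For $k\ge1$ the function $e^\lambda\ell_k(\lambda)$ is a constant multiple of
$\lambda^ke^{-(2^k-1)\lambda}$. It decreases to $0$ on $[1,\infty)$, because
$k\le2^k-1$. Dominating each term by its value at $\lambda=1$, we get
\begin{equation}\label{tail}
L(\lambda)\sim e^{-\lambda}\qquad(\lambda\to\infty).
\end{equation}
If $m=\omega(2^n)$, then monotonicity and (\ref{limit}) give
$\limsup_ns(n,m)\le L(\kappa c)$ for every $c$. By (\ref{tail}),
$s(n,m)\to0$.

Finally, choose $c$ with $L(\kappa c)<1/2$, and then
$0<\epsilon<\min\{1/2,L(2\kappa c)\}$. For large $n$, (\ref{limit}) and
monotonicity give $\mu_1\le\lceil c2^n\rceil$ and $\mu_2>2c2^n$. So the
threshold is coarse. \qed

\section{Proof of Theorem \ref{sat}}

Suppose that \PUR\ has set the variables in $T$. The positive unit clauses of
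the simplified formula then come exactly from the clauses $B\to x$ of $\Phi$
with $B\subseteq T$ and $x\in[n]\setminus T$. All the assignments are forced,
so \PUR\ does not reject a satisfiable input. On such an input it therefore
carries out the construction in the proof of Lemma~\ref{derivation}, and
$X_n$ is the size of the least model. The conditional probability equals
$P_k/s(n,m)$, and we apply (\ref{limit}) and (\ref{pk}). \qed

\section{Proof of Theorem \ref{compare}}

Let $E_0,E_1,\ldots$ be independent exponential variables of mean $1$. Then
\begin{equation}\label{product}
F(e^{-c})=\Pr[E_k\le2^kc\text{ for all }k\ge0].
\end{equation}
The correct limit has the same description, with partial sums in place of
single terms.

\begin{lemma}\label{poisson}
For every $\lambda>0$,
\[
1-L(\lambda)=\Pr[E_0+\cdots+E_k\le2^k\lambda\text{ for all }k\ge0].
\]
\end{lemma}

\begin{proof}
The partial sums are the points of a Poisson process of rate $1$. Let $Z_k$
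be the number of points in $[0,2^k\lambda]$. The event in the lemma says that
$Z_k>k$ for all $k$. The sequence $Z_k-k$ starts at a nonnegative value and
falls by at most $1$ in each step. So the event fails exactly when
$\tau=\min\{j:Z_j=j\}$ is finite. Define $b_j$ by
$\Pr[\tau=j]=b_j\lambda^je^{-2^j\lambda}/j!$. It suffices to show that
$b_j=a_j$.

Since $Z_k=k$ implies $\tau\le k$, independence of increments gives
\[
\Pr[Z_k=k]=\sum_{j=0}^k\Pr[\tau=j]\,\Pr[Z_k-Z_j=k-j].
\]
After division by $\lambda^ke^{-2^k\lambda}/k!$, and with $0^0=1$, this reads
\begin{equation}\label{rec}
2^{k^2}=\sum_{j=0}^k\binom kj b_j\,(2^k-2^j)^{k-j}\qquad(k\ge0).
\end{equation}
The coefficient of $b_k$ is $1$, so these equations determine the sequence
$(b_j)$.

Now consider the $2^{k^2}$ formulas $\{B_x\to x:x\in[k]\}$ with arbitrary
bodies $B_x\subseteq[k]$. Each has the model $[k]$. By
Lemma~\ref{derivation}, a given $j$-element set $T\subseteq[k]$ is the least
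model exactly when the clauses with heads in $T$ form a derivation of $T$ and
$B_x\not\subseteq T$ for all $x\in[k]\setminus T$. This holds for
$a_j(2^k-2^j)^{k-j}$ of the formulas. So $(a_j)$ also satisfies (\ref{rec}).
\end{proof}

The sequence $Z_k-k$ is a queue of the kind used in \cite{Ist00} for bounded
clause length. Relation (\ref{rec}) is an instance of the linear recursion
for vector parking functions \cite{KY}.

\begin{proof}[Proof of Theorem~\ref{compare}]
Let $G$ be the event in (\ref{product}) and $H_\lambda$ the event in
Lemma~\ref{poisson}. Since the $E_k$ are nonnegative and
$1+2+\cdots+2^k<2^{k+1}$, we have $H_c\subseteq G\subseteq H_{2c}$.
Furthermore,
\begin{align*}
G\setminus H_c&\supseteq
\{\tfrac34c<E_0\le c,\ \tfrac32c<E_1\le2c,\ E_k\le2^kc\text{ for all }k\ge2\},\\
H_{2c}\setminus G&\supseteq
\{c<E_0\le2c,\ E_k\le2^kc\text{ for all }k\ge1\}.
\end{align*}
Both events on the right have positive probability, because
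$\sum_ke^{-2^kc}<\infty$. Hence $1-L(c)<F(e^{-c})<1-L(2c)$.

Next, $e^{-c}\le1-F(e^{-c})\le\sum_{k\ge0}e^{-2^kc}$, so
$1-F(e^{-c})\sim e^{-c}$ as $c\to\infty$. By (\ref{tail}), an identity
$L(\kappa c)=1-F(e^{-c})$ would force $\kappa=1$, which we have just
excluded.
\end{proof}

\subsection{Comments on the product formula}

Least models of size $0$ and $1$ already refute the formula. Take $\kappa=1$,
$c=2$ and $q=e^{-2}$. By (\ref{pk}), $P_0+P_1\to q+2q^2$. This exceeds the
value claimed for the whole probability of satisfiability, since
\[
1-F(q)\le q+q^2+q^4+q^8+\cdots<q+2q^2 .
\]

The error enters through part 1 of the Uniformity Lemma
\cite[Section 4]{Ist99}. That statement makes the residual clauses
independent and uniform, given only their number and the fact that \PUR\ has
not halted. Put $\lambda=\kappa c$. After one assignment there are $n-1$
variables and, with high probability, $m(1-o(1))$ clauses. Uniformity would
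thus double $\lambda$, and \PUR\ would accept at this point with conditional
probability tending to $e^{-2\lambda}$.

In fact \PUR\ accepts after exactly one assignment with probability
$P_1\to\lambda e^{-2\lambda}$. It makes a first assignment with probability
at most $1-P_0\to1-e^{-\lambda}$. So the conditional probability is
asymptotically at least
\[
\frac{\lambda}{1-e^{-\lambda}}\,e^{-2\lambda}>e^{-2\lambda}.
\]
The reason is that the positive unit clauses which \PUR\ has not yet used
stay in the formula. A Poisson variable that is conditioned to be positive
and then decreased by one is no longer Poisson.

\section{Further discussions and open problems}

The product formula is also asserted in \cite{Ist00} for clauses of length at
most $r(n)$, whenever $r(n)\to\infty$, with $m$ normalized so that
$mn/N\to c$. Theorems~\ref{main} and~\ref{compare} refute this for $r(n)=n$.
We expect the limit to be $L(c)$ for every such $r(n)$. The count for fixed
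$k$ is unchanged, but the bound for large $k$ would have to be redone.

We make no claim about \cite[Theorem 2.3]{Ist99}, which concerns the running
time of \PUR\ on unsatisfiable formulas. Such formulas have no least model,
so our count does not apply to them directly. It would be interesting to
treat them by an equally short argument.

\end{document}
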